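\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\var}{{\rm Var}\,}
\newcommand{\Po}{{\rm Po}}
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\EE}{{\cal E}}
\newcommand{\nn}{{\cal N}}
\newcommand{\bone}{{\bf 1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\ep}{\hfill$\Box$\par\bigskip}

\begin{document}

\title{Distinct degrees in preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a preferential attachment graph, $n$ vertices arrive in turn, and each sends
$m$ edges to endpoints selected with probability proportional to degree
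plus~$\delta$, where $\delta>-m$. We prove central and local limit theorems for
the number of distinct degrees in the graph, settling a problem of Krapivsky and
Redner. The numbers of degree values taken by exactly $1,2,\ldots$ vertices are
jointly asymptotically normal, with convergence of all moments. The argument rests
on a comparison of the large degrees with an occupancy scheme whose balls are
conditionally independent. The limiting covariances are explicit, and differ from
those for independent degrees: for the Barab\'asi--Albert tree, the variance of
the number of distinct degrees is less than half as large. In contrast, the first
missing degree and the last repeated degree obey the limit laws that independence
predicts.
\end{abstract}

\section{Introduction}

In the preferential attachment model with parameters $m\in{\mathbb N}$ and
$\delta>-m$, a graph is grown from a fixed finite set of nodes with given positive
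degrees. The {\em weight\/} of a node is its current degree plus $\delta/m$. At
stage~$s$ the nodes $1,\ldots,s$ are present, and node $s+1$ is then joined to one
of them, chosen with probability proportional to weight. The graph $G_n$ is
obtained at stage $mn$ by merging the nodes $(v-1)m+1,\ldots,vm$ into a single
{\em vertex\/}~$v$, for $1\le v\le n$; see \cite[Ch.~8]{Hofstad}. The case $m=1$,
$\delta=0$ is the Barab\'asi--Albert tree~\cite{BA}. Put
\[
 a:=m+\delta,\qquad \rho:=2+\delta/m,\qquad \tau:=\rho+1,\qquad \alpha:=1/\tau .
\]
The number $N_{n,k}$ of vertices of degree $k\ge m$ in $G_n$ is known to grow like
$np_k$, where
\begin{equation}\label{pk}
 p_k:=R\,\frac{\Gamma(k+\delta)}{\Gamma(k+\delta+\tau)}=Rk^{-\tau}\{1+O(1/k)\},
 \qquad R:=\frac{\rho\,\Gamma(a+\rho)}{\Gamma(a)} .
\end{equation}
Our subject is the number of distinct degrees, and the number of degrees that
occur exactly $r$ times:
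\[
 D_n:=\#\{k\colon N_{n,k}\ge1\},\qquad X_{n,r}:=\#\{k\colon N_{n,k}=r\},\quad r\ge1 .
\]
Their natural scale is $b=b_n:=(Rn)^{\alpha}$, the degree at which $np_k$ is
about~$1$.

Krapivsky and Redner \cite{KR} studied $D_n$ by treating the $N_{n,k}$ as
independent Poisson variables. This led them to predict that
$\E D_n\sim\Gamma(1-\alpha)b$, and to predict the positions of the first missing
degree, of the last repeated degree and of the last pair of consecutive degrees.
In simulations of trees they found the point probabilities of $D_n$ to be Gaussian
for each $\delta$ tried, with standard deviation of order $n^{1/6}$ when
$\delta=0$. They asked for a rigorous justification of their predictions, and
posed the problem of determining the fluctuations of $D_n$ and explaining the
Gaussian shape.

If the degrees were an independent sample from $(p_k)$, then $D_n$ would be the
number of occupied boxes in an infinite occupancy scheme. Its variance would be
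asymptotic to $(2^\alpha-1)\Gamma(1-\alpha)b$, as for independent Poisson counts,
and the limit theorems of Karlin \cite{Karlin} and of Hwang and Janson \cite{HJ}
would apply. For the graph itself, the $N_{n,k}$ with $k$ fixed are jointly
asymptotically normal \cite{BB,Janson,RS}, and the joint limit law of the degrees
of the oldest vertices is known \cite{PRR}. Between these extremes, concentration
of $N_{n,k}$ was proved in \cite{BRST} for $\delta=0$ and $k\le n^{1/15}$, and by
Brightwell and Luczak \cite{BL}, for the Barab\'asi--Albert tree, up to $k$ of
order $(n/\log n)^{1/3}$. Recently, Wang \cite[Sec.~S3.2]{Wang} has given a normal
approximation for smooth linear statistics of the intermediate degrees. These
results do not determine the fluctuations of~$D_n$, which is a nonlinear function
of some $b$ dependent counts, each of order one.

We prove that, for all $m$ and $\delta$, the variables $D_n,X_{n,1},X_{n,2},\ldots$
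are jointly asymptotically normal on the scale $\sqrt b$
(Theorem~\ref{main}), and that $D_n$ satisfies the local limit theorem observed
in~\cite{KR} (Theorem~\ref{distinct}). The predicted mean is correct to within
$o(\sqrt b)$. The variance, however, is always strictly smaller than independence
would suggest: as $n\to\infty$,
\begin{equation}\label{ratio}
 \frac{\var D_n}{\E D_n}\ \to\ 2^\alpha-1-\frac{(1+1/m)\,\alpha}{B(a,a+\rho)}
 \int_0^1\frac{\{x(1-x)\}^{a+\rho-1}}{\{x^\tau+(1-x)^\tau\}^{1-\alpha}}\dd x\ >\ 0,
\end{equation}
where $B$ is the beta function. Finally, we show that the first missing degree and
the last coincidences of degrees have the Gumbel and Fr\'echet limits that follow
from the Poisson heuristic (Theorem~\ref{extremes}). We do not obtain rates of
convergence.

Several of the tools are borrowed. The embedding in continuous time is that of
Athreya and Karlin \cite{AK}. A conditioning on a sum is removed by estimating a
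ratio of point probabilities, as in \cite{AT,DF}. The device of discarding the
well-filled boxes, and comparing the joint law of all the remaining counts with
that in an independent model, is used for the classical occupancy scheme by
Barbour and Gnedin \cite[Lemma~2.1]{BG}.

\section{Continuous time}

Throughout, $C$ and $c$ denote positive constants, which may depend on the model
and on any function or integer that has been fixed, and $n$ is taken to be large.
A quantity is {\em negligible\/} if it is $O(n^{-j})$ for every~$j$, uniformly in
the other variables. An event is {\em overwhelming\/} if its complement has
negligible probability. We set
\[
 L:=\exp\{\sqrt{\log n}\},
\]
so that $L=n^{o(1)}$, while $\exp\{-L^c\}$ is negligible for every $c>0$. We write
$\|\cdot\|$ for the supremum norm, $\Delta u(d):=u(d+1)-u(d)$, and
$p(u):=\sum_{d\ge m}p_du(d)$.

Let $\F_s$ be the history up to stage~$s$. For $s\ge mv$, let $d_v(s)$ be the total
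degree at stage $s$ of the nodes making up~$v$; their total weight is
$d_v(s)+\delta$. Every node has weight at least $\rho-1>0$. Each step adds exactly
$\rho$ to the weight of the whole graph, which is thus a non-random number
$W_s=\rho s+O(1)$. Fix $v_0\ge2$ so large that the first $mv_0$ nodes include the
initial ones. Then $m\le d_v(mv)\le2m$ for $v>v_0$.

Let $Y(t)$ be the pure birth process on $\{m,m+1,\ldots\}$ with generator
$\A u(d):=(d+\delta)\Delta u(d)$. With $\theta=e^{-t}$, its transition
probabilities are
\begin{equation}\label{Q}
 Q(d,k)=\frac{\Gamma(k+\delta)}{\Gamma(d+\delta)\,(k-d)!}\,
 \theta^{d+\delta}(1-\theta)^{k-d},\qquad k\ge d .
\end{equation}
Started at $d$, the variable $Y(t)+\delta$ has mean $(d+\delta)/\theta$ and variance
at most $(d+\delta)/\theta^2$. Also $\E_d(1+\theta/2)^{Y(t)-d}\le2^{d+\delta}$, whence
\begin{equation}\label{tail}
 \pr_d[Y(t)-d\ge x]\ \le\ 2^{d+\delta}e^{-\theta x/3}.
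\end{equation}
By the forward and backward equations, $\A Qu=Q\A u$ if $u$ and $\A u$ are bounded.
For $u=\bone[\,\cdot>k]$, this gives
\[
 \pr_{d+1}[Y(t)>k]-\pr_d[Y(t)>k]=\frac{k+\delta}{d+\delta}\,Q(d,k)
 =\theta^{-1}Q(d+1,k+1).
\]
Summing over $d$, and noting that $Q(m,k)\le Ck^{-1}(k\theta)^ae^{-k\theta}$, we obtain
\begin{equation}\label{column}
 \sum_{d\ge m}Q(d,k)\ \le\ \theta+C/k .
\end{equation}

For $0<x\le y$, let $Q_{x,y}$ be the matrix (\ref{Q}) with $\theta=(x/y)^{1/\rho}$,
so that $Q_{x,y}Q_{y,z}=Q_{x,z}$. A beta integral shows that
$p_k=\int_0^\infty\rho e^{-\rho t}\,\pr_m[Y(t)=k]\dd t$. Hence
\begin{equation}\label{flow}
 yp_k=\int_0^yQ_{z,y}(m,k)\dd z=x\,(pQ_{x,y})_k+\int_x^yQ_{z,y}(m,k)\dd z ,
\end{equation}
and, integrating by parts, for $u$ and $\A u$ bounded,
\begin{equation}\label{stat}
 p(\A u)=\rho\{p(u)-u(m)\}.
\end{equation}

We now compare the degrees with independent copies of~$Y$. Given $\F_{mI}$, choose
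a set of vertices $A\subset\{1,\ldots,I\}$, and let $w(A)$ be its share of the total
weight $W_{mI}$. Let $P_A$ be the conditional law of $(d_v(mn),\,v\in A)$, and let
$Q_A$ be the product of the laws $Q_{I,n}(d_v(mI),\cdot)$, $v\in A$.

\begin{lemma}\label{compare}
If $v_0$ is large enough, then the following hold for $v_0\le I\le n/2$.
\begin{itemize}
\item[\rm(a)] $P_A\le Cn\,Q_A$.
\item[\rm(b)] For each $w_0<1$, there is a $C$ such that $P_A\le CQ_A$ whenever
$w(A)\le w_0$ and $I\ge C$.
\item[\rm(c)] If $\eta\to0$ and $\eta^4I\to\infty$, then, uniformly over $A$ with
$w(A)\le\eta^4$ and over all events~$E$,
\[
 P_A(E)=\{1+o(1)\}Q_A(E)+O(e^{-1/\eta}).
\]
\end{itemize}
\end{lemma}

\pf Starting from stage $mI$, let each node give birth to new neighbours in
continuous time, at a rate equal to its weight. The degrees of the vertices
$1,\ldots,I$ are then independent birth processes with generator~$\A$. The total
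rate after $j$ births is $W_{mI}+\rho j$, whatever the state. Hence the birth times
are independent of the jump chain, which is the original model.

Stop at time $t=\rho^{-1}\log(n/I)$, and let $\nu$ be the number of births. The
vector ${\bf Y}$ of the degrees of the vertices in $A$ has law $Q_A$, and its
conditional law given $\nu=\nu_*:=m(n-I)$ is~$P_A$. Write $\nu=\nu'+\nu''$, where
$\nu'$ counts the new descendants of~$A$. Then $\nu''$ is independent of
$({\bf Y},\nu')$, so that
\begin{equation}\label{LR}
 P_A(E)=\E\{\bone[{\bf Y}\in E]\,\varrho(\nu')\},\qquad
 \varrho(j):=\frac{\pr[\nu''=\nu_*-j]}{\pr[\nu=\nu_*]} .
\end{equation}

The variables $\nu,\nu',\nu''$ are negative binomial, with success probability
$q=I/n\le1/2$ and with shape parameters $\kappa$, $w(A)\kappa$ and
$(1-w(A))\kappa$, where $\kappa=W_{mI}/\rho=mI+O(1)$. Thus
$\varsigma^2:=\var\nu=\kappa(1-q)/q^2$, and
\[
 \E\nu=\kappa(1-q)/q=\nu_*+O(1/q)=\nu_*+O(\varsigma I^{-1/2}).
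\]
Negative binomial laws satisfy the local central limit theorem as the shape
parameter tends to infinity, uniformly in $q\le1/2$. This follows by Fourier
inversion, since the characteristic function of $\nu$ at $x/\varsigma$ has modulus
at most $(1+4x^2/\pi^2\kappa)^{-\kappa/2}$ for $|x|\le\pi\varsigma$. In particular,
$\pr[\nu=\nu_*]\ge c/\varsigma\ge c'/n$, which proves~(a). Under the assumptions
of~(b), we also have $\max_j\pr[\nu''=j]\le C/\varsigma$, so that $\varrho$ is bounded.

For (c), the local limit theorem shows that $\varrho$ is bounded, and that
$\varrho(j)\to1$ uniformly in $|j-\E\nu'|\le\eta\varsigma$. For $|z|\le q/2$, we have
$\log\E e^{z(\nu'-\E\nu')}\le8w(A)\kappa z^2/q^2$. Taking $z=\pm1/(\eta^2\varsigma)$
gives $\pr[|\nu'-\E\nu'|>\eta\varsigma]\le Ce^{-1/\eta}$, and (c) follows
from~(\ref{LR}).
\ep

\section{Linear statistics}

To use Lemma~\ref{compare}, we need information about the deviations
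$e_I(d):=N_{I,d}-Ip_d$. Let $u$ be a function with
\[
 \|u\|_*:=\|u\|+\|\A u\|+\|\A^2u\|<\infty,
\]
and put $u_x:=Q_{x,I}u$ for $0<x\le I$. Then $\|u_x\|_*\le\|u\|_*$ and
\begin{equation}\label{deriv}
 \partial_xu_x=-\A u_x/(\rho x).
\end{equation}
For $mv_0\le s<mI$, define $\xi_s:=\Delta u_{(s+1)/m}(d_v(s))$ if node $s+1$ is joined
to a node of a vertex $v\le s/m$, and $\xi_s:=0$ otherwise. Let $Z_I$ be the number
of $v\in(v_0,I]$ with $d_v(mv)>m$.

\begin{lemma}\label{martingale}
For $I>v_0$, we have
\[
 \sum_{d}e_I(d)u(d)=\sum_{s=mv_0}^{mI-1}\{\xi_s-\E[\xi_s\,|\,\F_s]\}
 +O\bigl(\|u\|_*(\log I+Z_I)\bigr).
\]
\end{lemma}

\pf Let $S_s:=\sum_{v\le s/m}u_{s/m}(d_v(s))$, and write $x=(s+1)/m$. Since
$\rho^{-1}\log(1+1/s)=1/W_s+O(s^{-2})$, Taylor's formula for the semigroup gives
\[
 \|u_{s/m}-u_x-\A u_x/W_s\|=O(\|u\|_*s^{-2}).
\]
On the other hand,
\begin{equation}\label{drift}
 \E[\xi_s\,|\,\F_s]=W_s^{-1}\sum_{v\le s/m}\A u_x(d_v(s)).
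\end{equation}
Hence $S_{s+1}-S_s=\xi_s-\E[\xi_s\,|\,\F_s]+O(\|u\|_*/s)$, with the additional term
$u_v(d_v(mv))$ if $s+1=mv$. By (\ref{deriv}), these additional terms sum to
$\int_0^Iu_x(m)\dd x$, up to an error of the stated order. The integral equals
$Ip(u)$ by~(\ref{flow}), and $S_{mv_0}=O(\|u\|)$.
\ep

Put $\gamma:=\min\{1/4,(\rho-1)/2\}>0$. Let $\EE_I\in\F_{mI}$ be the event that
$Z_I\le L$ and that, for all $v_0\le i\le I$,
\begin{equation}\label{good}
 \sum_d|e_i(d)|\le C_0Li^{3/4},\qquad \sum_de_i(d)^2\le C_0L^2i^{3/2-\gamma}.
\end{equation}

\begin{corollary}\label{conc}
For a suitable constant $C_0$, the events $\EE_I$, $I\le n$, are overwhelming.
\end{corollary}

\pf Given $\F_{m(v-1)}$, the event $\{d_v(mv)>m\}$ has probability $O(1/v)$. Hence
$\E e^{Z_n}\le n^C$, and $\{Z_n\le L\}$ is overwhelming. Let
$J:=m+\lceil i^{1/4}\rceil$, and take for $u$ the indicator either of a point
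$d\le J$ or of $(J,\infty)$. Then $\|u\|_*=O(\sqrt i)$ and $|\xi_s|\le1$. By
Lemma~\ref{martingale} and Azuma's inequality, the event that
$|\sum_de_i(d)u(d)|\le CL\sqrt i$ for all these $u$ and all $i\le n$ is overwhelming.
On this event,
\[
 \max_{d\le J}|e_i(d)|\le CL\sqrt i,\qquad
 \sum_{d>J}|e_i(d)|\le2i\sum_{d>J}p_d+CL\sqrt i\le C(i^{1-\rho/4}+L\sqrt i).
\]
Both bounds in (\ref{good}) follow, because $\rho>1$.
\ep

\section{De-Poissonization}\label{depo}

We can now replace the whole upper tail of the degree sequence by an occupancy
scheme. Fix $\beta\in[\alpha,1/\rho)$, and set
\[
 \ell:=(Rn)^\beta,\quad k_0:=\lfloor\ell/L\rfloor,\quad
 I:=\lfloor n(L^3/\ell)^\rho\rfloor,\quad \theta:=(I/n)^{1/\rho},\quad Q:=Q_{I,n}.
\]
Then $I=n^{1-\beta\rho+o(1)}$, $\theta\sim L^3/\ell$ and $\theta k_0\sim L^2$. Given
$\F:=\F_{mI}$, throw $I$ balls independently, ball $v$ falling into a box $Y_v$ with
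law $Q(d_v(mI),\cdot)$. Let $M_k$ be the number of balls in box~$k$, and write
\[
 \Lambda_k:=\E[M_k\,|\,\F],\qquad \lambda_k:=np_k .
\]

\begin{proposition}\label{transfer}
Uniformly over all sets $E$ of sequences,
\[
 \pr[(N_{n,k},\,k>k_0)\in E]=\{1+o(1)\}\,\pr[(M_k,\,k>k_0)\in E],
\]
up to a negligible additive error.
\end{proposition}

\pf Let $A:=\{v\le I\colon d_v(mI)>L\}$. By (\ref{tail}), a ball $v\notin A$ exceeds
$k_0$ with probability at most $\exp\{-cL^2\}$. By Lemma~\ref{compare}\,(a), the same
bound, multiplied by $Cn$, applies to the degree $d_v(mn)$. It also applies to each
vertex $v\in(I,n]$: use $d_v(mn)\le d_v(2mn)$, and the lemma with $(v,2n)$ in place
of $(I,n)$. Thus in both models, on an overwhelming event, only members of $A$
contribute to the counts with $k>k_0$.

Now $\sum_d(d+\delta)p_d=\int_0^\infty\rho e^{-\rho t}ae^t\dd t=m\rho$. So, on $\EE_I$,
the weight of $A$ is
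\[
 W_{mI}-\sum_{d\le L}(d+\delta)N_{I,d}
 =I\sum_{d>L}(d+\delta)p_d+O(L^2I^{3/4})=O(IL^{1-\rho}).
\]
Apply Lemma~\ref{compare}\,(c) with $\eta=L^{(1-\rho)/5}$, and take expectations.
\ep

We record some estimates for the occupancy scheme. By (\ref{column}),
\begin{equation}\label{small}
 \sum_dQ(d,k)\le2\theta,\qquad k>k_0 .
\end{equation}
By (\ref{flow}),
\begin{equation}\label{diff}
 \Lambda_k-\lambda_k=(e_IQ)_k-\int_I^nQ_{z,n}(m,k)\dd z,
\end{equation}
and the sum of these integrals over $k>k_0$ is negligible, by~(\ref{tail}). The
Cauchy--Schwarz inequality and (\ref{small}) give
$(e_IQ)_k^2\le2\theta\sum_de_I(d)^2Q(d,k)$. Hence, on~$\EE_I$,
\begin{gather}
 \max_{k>k_0}|\Lambda_k-\lambda_k|\le C\theta LI^{3/4},\qquad
 \sum_{k>k_0}|\Lambda_k-\lambda_k|\le CLI^{3/4},\label{L1}\\
 \sum_{k>k_0}(\Lambda_k-\lambda_k)^2\le C\theta L^2I^{3/2-\gamma}.\label{L2}
\end{gather}
A first consequence is that the Poisson heuristic is correct for any bounded
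number of counts.

\begin{corollary}\label{local}
Fix $j\ge1$ and $r_1,\ldots,r_j\ge0$. Uniformly over distinct
$k_1,\ldots,k_j\in(k_0,\ell L]$, and up to a negligible additive error,
\[
 \pr[N_{n,k_i}=r_i,\ 1\le i\le j]
 =\{1+o(1)\}\prod_{i=1}^je^{-\lambda_{k_i}}\lambda_{k_i}^{r_i}/r_i!\,.
\]
\end{corollary}

\pf It is enough to prove the formula for the $M_k$, conditionally on $\F$, on the
event~$\EE_I$. In the given range, $\lambda_k=\theta In^{o(1)}$ and
$\lambda_k\le CL^\tau$. Thus $\theta=O(n^{-c}\lambda_k)$, and (\ref{L1}) gives
$\Lambda_k=\lambda_k\{1+O(n^{-c})\}$.

Put $r:=\sum_ir_i$. The conditional probability, multiplied by $\prod_ir_i!$, is a
sum over ordered $r$-tuples of distinct balls. Each term is the probability that
these balls fall into prescribed boxes, multiplied by the probability that all
other balls avoid $k_1,\ldots,k_j$. By (\ref{small}), the second factor is
$\exp\{-\sum_i\Lambda_{k_i}+o(1)\}$, uniformly, and the sum of the first factors lies
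between $\prod_i(\Lambda_{k_i}-2r\theta)^{r_i}$ and $\prod_i\Lambda_{k_i}^{r_i}$.
\ep

When $\ell=b$, the boxes that have been left out are all well filled.

\begin{lemma}\label{full}
For each fixed $r$, the event that $N_{n,k}\ge r$ for all $m\le k\le b/L$ is
overwhelming.
\end{lemma}

\pf Given $k$, take $i:=\lfloor nk^{-\rho}/2\rfloor\ge cb$. On $\EE_i$, the set $A$ of
vertices of degree $m$ in $G_i$ has at least $ip_m/2$ members. By (\ref{Q}),
$Q_{i,n}(m,k)\ge c/k$. Under $Q_A$, the number of members of $A$ with final
degree $k$ is therefore binomial, with mean at least $cnk^{-\tau}\ge c'L^\tau$. It is
less than $r$ with negligible probability. Now apply Lemma~\ref{compare}\,(a), and sum
over~$k$.
\ep

\section{Normal approximation}\label{normal}

For a bounded function $g$ on $\{0,1,\ldots\}$, write
$\bar g(\lambda):=\E g(\Po(\lambda))$, where $\Po(\lambda)$ is a Poisson variable with
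mean~$\lambda$. Recall that
\begin{equation}\label{stein}
 \bar g'(\lambda)=\E\Delta g(\Po(\lambda))
 =\lambda^{-1}{\rm Cov}\,\bigl(g(\Po(\lambda)),\Po(\lambda)\bigr).
\end{equation}
The balls of Section~\ref{depo} have different distributions, and Poissonizing them
changes the variance of $\sum_kg(M_k)$. We first show that this does not happen once
the linear part has been removed.

Consider any $I$ independent balls and a countable family of boxes. Suppose that
each ball falls into any given box with probability at most $\varepsilon\le1/2$; it
may also miss all the boxes. Let the counts be $M_k$, with means
$\Lambda_k\le\Lambda$, and let $M_k^*$ be independent Poisson variables with the same
means. For $g$ with $\|g\|\le1$ and $g(0)=0$, put
\begin{gather*}
 \phi_k(x):=g(x)-\bar g(\Lambda_k)-\bar g'(\Lambda_k)(x-\Lambda_k),\\
 T:=\sum_k\phi_k(M_k),\qquad T^*:=\sum_k\phi_k(M_k^*).
\end{gather*}
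The sums converge, since $\|\Delta\phi_k\|\le4$ and $|\phi_k(0)|\le4\Lambda_k$. We shall
use Le Cam's inequality \cite{LeCam}: a sum of independent indicators with means
$q_i$ is within $\sum_iq_i^2$ of $\Po(\sum_iq_i)$ in total variation.

\begin{lemma}\label{swap}
For any $F$ with three bounded derivatives, and an absolute constant $C$,
\[
 |\E F(T)-\E F(T^*)|\le CI(1+\Lambda)\{\varepsilon\|F'\|+\varepsilon\|F''\|+\|F'''\|\}.
\]
\end{lemma}

\pf Following Lindeberg's method, replace the balls one at a time, each by a
$\Po(1)$ number of independent copies of itself. This turns $T$ into~$T^*$. Consider
the step at which ball $v$ is replaced. Let $B_k$ be the counts due to all the other
balls, replaced or not, and put $T_0:=\sum_k\phi_k(B_k)$. Let $T_j$ be the value
obtained on adding $j$ copies of ball~$v$. Put $\zeta_i:=\Delta\phi_k(B_k)$ if the
$i$th copy falls into box~$k$, and $\zeta_i:=0$ if it misses all the boxes.

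Unless two copies fall into the same box, which has probability at most
$j^2\varepsilon$, we have $T_j=T_0+\zeta_1+\cdots+\zeta_j$. In any case the two sides
differ by at most~$8j$. Taylor's formula gives
\begin{align*}
 \E F(T_j)&=\E F(T_0)+j\,\E\{F'(T_0)\zeta_1+\tfrac12F''(T_0)\zeta_1^2\}
  +\tbinom j2\,\E\{F''(T_0)\zeta_1\zeta_2\}\\
 &\qquad+O\bigl(j^3\{\varepsilon\|F'\|+\|F'''\|\}\bigr).
\end{align*}
The first two terms are the same whether $j=1$ or $j$ is averaged over $\Po(1)$. The
event that the first two copies share a box contributes $O(\varepsilon\|F''\|)$ to the
last expectation. So it remains to bound
\[
 \E\{F''(T_0)\Delta\phi_k(B_k)\Delta\phi_l(B_l)\},\qquad k\ne l .
\]

Empty box $k$ as follows. Discard the Poissonized balls in it, and throw each of the
other balls in it again, with its law conditioned to avoid~$k$. The resulting counts
$B'$, and the corresponding value $T_0'$, are independent of~$B_k$. Moreover,
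$|T_0'-T_0|\le8B_k$ and $\pr[B_l'\ne B_l]\le2\Lambda\varepsilon$. The expectation is
therefore
\[
 \E\{F''(T_0')\Delta\phi_l(B_l')\}\,\E\Delta\phi_k(B_k)
 +O\bigl(\Lambda\|F'''\|+\Lambda\varepsilon\|F''\|\bigr).
\]
Finally, $\E\Delta\phi_k(\Po(\Lambda_k))=0$ by (\ref{stein}), and $B_k$ is within
$(1+\Lambda)\varepsilon$ of $\Po(\Lambda_k)$ in total variation. Summing over $v$
completes the proof.
\ep

We return to the graph, and take $\beta=\alpha$ in Section~\ref{depo}. Thus $\ell=b$,
\begin{equation}\label{scales}
 I=b^{1+o(1)},\qquad \theta=b^{-1+o(1)},\qquad I/b\to\infty,\qquad b\theta\to\infty .
\end{equation}
Call $g$ {\em admissible\/} if $g(0)=0$ and $g(r)$ takes a constant value $g(\infty)$
for all large~$r$. Then $\bar g(\lambda)-g(\infty)$ is a polynomial multiplied by
$e^{-\lambda}$. For such $g$, put $f(y):=\bar g'(y^{-\tau})$ and
\begin{gather}
 \mu(g):=\int_0^\infty\bar g(y^{-\tau})\dd y,\qquad
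 \sigma^2(g):=\int_0^\infty\var g(\Po(y^{-\tau}))\dd y-\chi(g),\label{sigma}\\
 \chi(g):=\frac{1+1/m}{B(a,a+\rho)}\int_0^\infty\!\!\int_0^\infty
 f(x)f(y)\,\frac{(xy)^{a-1}}{(x+y)^{2a+\rho}}\dd x\dd y .\label{chi}
\end{gather}
By (\ref{pk}) and dominated convergence, for continuous $\Psi$ with
$|\Psi(\lambda)|\le C\min(1,\lambda)$,
\begin{equation}\label{riemann}
 b^{-1}\sum_k\Psi(\lambda_k)\ \to\ \int_0^\infty\Psi(y^{-\tau})\dd y,
\end{equation}
whether or not the terms $k\le k_0$ are included. The next lemma deals with the
linear part. Normal limits for statistics of this kind appear in \cite{Wang}; we give
a direct proof, which yields the variance in the form that we need.

\begin{lemma}\label{linear}
Let $g$ be admissible, and put $h(k):=\bar g'(\lambda_k)$, $u:=Qh$ and
$\omega:=\int_0^\infty y^{-\tau}f(y)^2\dd y$. Then
\begin{itemize}
\item[\rm(a)] $np(h^2)/b\to\omega$ and $Ip(u^2)/b\to\omega$;
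\item[\rm(b)] $\omega\ge\chi(g)$, and
$b^{-1/2}\sum_de_I(d)u(d)\to_d\nn(0,\omega-\chi(g))$, with bounded moments of every
order.
\end{itemize}
\end{lemma}

\pf The first limit in (a) is a case of~(\ref{riemann}). Jensen's inequality and
(\ref{flow}) give $Ip(u^2)\le Ip(Qh^2)\le np(h^2)$. For the other direction, let
$d=\lfloor yb\theta\rfloor$, with $y>0$ fixed. If $Y$ has law $Q(d,\cdot)$, then
$Y/b\to y$ in probability, because $b\theta\to\infty$. Hence $u(d)\to f(y)$. Also
$I\theta p_d=n\theta^\tau p_d\to y^{-\tau}$. Since $Ip(u^2)/b$ is the integral of
$I\theta p_du(d)^2$ over $y\ge m/(b\theta)$, Fatou's lemma completes the proof of~(a).

For (b), write $h(k)=G(\log\lambda_k)$, where $G(x):=\bar g'(e^x)$ is bounded together
with all its derivatives. As $\lambda_k/\lambda_{k+1}=1+\tau/(k+\delta)$, we have
$\A h(k)=-\tau G'(\log\lambda_k)+O(1/k)$, and so $\|u\|_*\le\|h\|_*=O(1)$. Thus the
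martingale in Lemma~\ref{martingale} has bounded increments. The error term there is
$O(L)$ on $\EE_I$, and always $O(n)$. We compute the predictable variance
$V:=\sum_s\var(\xi_s\,|\,\F_s)$.

Put ${\cal B}u(d):=(d+\delta)\{\Delta u(d)\}^2=\{\A u(d)\}^2/(d+\delta)$. Then
$\E[\xi_s^2\,|\,\F_s]$ is given by the right hand side of (\ref{drift}), with
${\cal B}u_x$ in place of $\A u_x$. Both functions are uniformly bounded, and their
derivatives in $x$ are $O(1/x)$, by~(\ref{deriv}). At most $m$ degrees change between
stages $m\lfloor s/m\rfloor$ and~$s$. Hence, on $\EE_I$ and with $x=(s+1)/m$,
\[
 \E[\xi_s\,|\,\F_s]=\frac{p(\A u_x)}{m\rho}+O(Ls^{-1/4}),\qquad
 \E[\xi_s^2\,|\,\F_s]=\frac{p({\cal B}u_x)}{m\rho}+O(Ls^{-1/4}).
\]
Summing over $s$ and using (\ref{stat}), we find that
\[
 V=\int_0^I\Bigl[\rho^{-1}p({\cal B}u_x)-m^{-1}\{p(u_x)-u_x(m)\}^2\Bigr]\dd x
 +O(LI^{3/4}).
\]
Now (\ref{stat}), (\ref{deriv}) and the identity $\A(u^2)=2u\A u+{\cal B}u$ give
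\begin{align*}
 \partial_x\{x\,p(u_x^2)\}&=u_x(m)^2+\rho^{-1}p({\cal B}u_x),\\
 \partial_x\{x\,p(u_x)^2\}&=u_x(m)^2-\{p(u_x)-u_x(m)\}^2 .
\end{align*}
Therefore, on $\EE_I$,
\begin{equation}\label{V}
 V=Ip(u^2)+m^{-1}Ip(u)^2-(1+1/m)\int_0^Iu_x(m)^2\dd x+o(b).
\end{equation}

The second term in (\ref{V}) is $O(b^2/I)=o(b)$, since $|Ip(u)|\le np(|h|)=O(b)$. In
the integral, put $x=zb$ and $w:=(Rz)^{1/\rho}$. Then $u_x(m)=\E h(Y)$, where $Y$ has
the law (\ref{Q}) with $d=m$ and with $w/b$ in place of~$\theta$. For fixed $z$, the
variable $wY/b$ converges in law to a gamma variable of shape~$a$, so that
\begin{equation}\label{H}
 u_{zb}(m)\ \to\ H(z):=\frac{w^a}{\Gamma(a)}\int_0^\infty f(y)y^{a-1}e^{-wy}\dd y .
\end{equation}
Since $|h(k)|\le C\min\{1,(k/b)^\tau\}$, it follows from (\ref{tail}) that
$|u_{zb}(m)|\le C\min\{1,z^{-\tau/\rho}\}$, and dominated convergence applies.
Integrating first over $w$, with ${\rm d}z=\rho R^{-1}w^{\rho-1}\dd w$, gives
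\begin{equation}\label{chiH}
 (1+1/m)\int_0^\infty H(z)^2\dd z=\chi(g).
\end{equation}

Thus $V/b\to\omega-\chi(g)$ uniformly on $\EE_I$, and the limit is nonnegative. Also
$V=O(n)$ always. The martingale central limit theorem gives the convergence in~(b).
The moments are bounded by Burkholder's inequality, according to which the $j$th
absolute moment of a martingale with bounded increments is at most
$C(\E V^{j/2}+1)$; see \cite[Cor.~3.1 and Thm.~2.11]{HH}.
\ep

Combining the two lemmas, we arrive at the main result.

\begin{theorem}\label{main}
Let $m\ge1$ and $\delta>-m$. If $g$ is admissible and not identically zero, then
$\sigma^2(g)>0$, $\chi(g)>0$, and
\[
 b^{-1/2}\Bigl\{\sum_{k\ge m}g(N_{n,k})-b\mu(g)\Bigr\}\ \to_d\ \nn(0,\sigma^2(g))
 \quad\mbox{as}\quad n\to\infty,
\]
with convergence of all moments.
\end{theorem}

\pf We may assume that $\|g\|\le1$. Put
\[
 U_n:=\sum_kg(N_{n,k}),\qquad U:=(k_0-m+1)g(\infty)+\sum_{k>k_0}g(M_k).
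\]
By Proposition~\ref{transfer} and Lemma~\ref{full}, uniformly over sets $E$,
\begin{equation}\label{UU}
 \pr[U_n\in E]=\{1+o(1)\}\pr[U\in E]+\mbox{a negligible term}.
\end{equation}
Both variables are $O(n)$. So it suffices to show that $b^{-1/2}\{U-b\mu(g)\}$ has
the stated limit and bounded moments of every order, and for this we can ignore the
complement of~$\EE_I$. All conditional estimates below are uniform on~$\EE_I$. Write
$U=U_0+U_1+T$, where
\[
 U_0:=(k_0-m+1)g(\infty)+\sum_{k>k_0}\bar g(\Lambda_k),\qquad
 U_1:=\sum_{k>k_0}\bar g'(\Lambda_k)(M_k-\Lambda_k),
\]
and where $T$ is as in Lemma~\ref{swap}, for the boxes $k>k_0$. Let $h,u,\omega$ be as
in Lemma~\ref{linear}.

\medskip\noindent
(i) For $k\le k_0$ we have $\lambda_k\ge cL^\tau$, so that $h(k)$ and
$\bar g(\lambda_k)-g(\infty)$ are negligible. For $k>k_0$, expand $\bar g(\Lambda_k)$
about~$\lambda_k$. By (\ref{L2}) and (\ref{scales}), the second order terms sum to at
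most $b^{1/2-\gamma+o(1)}$. In view of (\ref{diff}), this gives
\[
 U_0=\sum_k\bar g(\lambda_k)+\sum_de_I(d)u(d)+o(\sqrt b).
\]
Since $|\lambda\bar g'(\lambda)|\le C\min(\lambda,1/\lambda)$, replacing $\lambda_k$ by
$(b/k)^\tau$ changes the first sum by at most
$C\sum_kk^{-1}\min\{(b/k)^\tau,(k/b)^\tau\}=O(1)$. The function $\bar g(y^{-\tau})$ has
bounded variation, so that sum is $b\mu(g)+O(1)$. By Lemma~\ref{linear}\,(b),
$b^{-1/2}\{U_0-b\mu(g)\}$ converges to $\nn(0,\omega-\chi(g))$, with bounded moments.

\medskip\noindent
(ii) Given $\F$, $U_1$ is the centred sum of the independent bounded variables
$\hat h(Y_v)$, where $\hat h(k):=\bar g'(\Lambda_k)\bone[k>k_0]$. By (\ref{L1}),
$\|\hat h-h\|\le b^{-1/4+o(1)}$. Hence, using (\ref{good}) and Lemma~\ref{linear}\,(a),
\begin{align*}
 \var(U_1\,|\,\F)&\le2\sum_dN_{I,d}\,(Qh^2-u^2)(d)+2I\|\hat h-h\|^2\\
 &\le2\{np(h^2)-Ip(u^2)\}+o(b)=o(b).
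\end{align*}
By Rosenthal's inequality, all moments of $b^{-1/2}U_1$ tend to zero.

\medskip\noindent
(iii) Now work conditionally on $\F$. By (\ref{stein}), $\phi_k(M_k^*)$ has mean zero
and variance $\psi(\Lambda_k)$, where
\[
 \psi(\lambda):=\var g(\Po(\lambda))-\lambda\bar g'(\lambda)^2 .
\]
The function $\psi$ is bounded and Lipschitz, with $\psi(0)=0$. Also
$\E|\phi_k(M_k^*)|^j\le C\min(1,\Lambda_k)$ for each fixed $j\ge2$. By (\ref{L1}) and
(\ref{riemann}), these moments have sum $O(b)$, and
\[
 b^{-1}\var T^*\ \to\ \sigma_0^2:=\int_0^\infty\psi(y^{-\tau})\dd y .
\]
So $b^{-1/2}T^*\to_d\nn(0,\sigma_0^2)$ by Lyapunov's theorem, and its moments are
bounded by Rosenthal's inequality. Lemma~\ref{swap} applies with
$\varepsilon=2\theta$ and $\Lambda=CL^\tau$. For any $F$ whose first three derivatives
are bounded by $n^{o(1)}$, it gives
\begin{equation}\label{TT}
 |\E F(b^{-1/2}T)-\E F(b^{-1/2}T^*)|\le b^{-1/2+o(1)} .
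\end{equation}
Hence $b^{-1/2}T\to_d\nn(0,\sigma_0^2)$ also.

To bound the moments of $T$, note that $|\E T|\le CI\theta$, by Le Cam's inequality,
and that moving one ball changes $T$ by at most~$8$. By the bounded differences
inequality \cite{McD}, the event $\{|T|\le L\sqrt I\}$ is overwhelming, and
$T=O(n)$ always. Apply (\ref{TT}) to the function $x^{2j}$, multiplied by a smooth
cut-off equal to $1$ for $|x|\le L\sqrt{I/b}=n^{o(1)}$ and to $0$ beyond twice that
value. This gives $\E(b^{-1/2}T)^{2j}\le\E(b^{-1/2}T^*)^{2j}+o(1)=O(1)$.

\medskip
Since $U_0$ is $\F$-measurable, the limits in (i) and (iii) are independent. Their
variances add up to $\omega-\chi(g)+\sigma_0^2=\sigma^2(g)$, which proves the
convergence. As $g$ is not linear, $\psi(\lambda)>0$ for $\lambda>0$, and so
$\sigma^2(g)\ge\sigma_0^2>0$. If $\chi(g)$ were zero, then (\ref{H}), (\ref{chiH}) and
the uniqueness theorem for Laplace transforms would give $f\equiv0$, and hence
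$g\equiv0$.
\ep

\section{Moments and point probabilities}

The statistic in Theorem~\ref{main} is linear in~$g$, so the Cram\'er--Wold device
gives joint convergence. For $g=\bone[\,\cdot=r]$, the integrals in (\ref{sigma}) are
evaluated by the substitution $\lambda=y^{-\tau}$. Let $\chi_{rs}$ be the symmetric
matrix for which $\chi(g)=\sum_{r,s\ge1}\chi_{rs}g(r)g(s)$ when $g$ has finite support.

\begin{corollary}\label{counts}
The variables $b^{-1/2}\{X_{n,r}-b\,\alpha\Gamma(r-\alpha)/r!\}$, $r\ge1$, converge
jointly, with all mixed moments, to a centred Gaussian sequence with covariances
\[
 \bone[r=s]\,\frac{\alpha\Gamma(r-\alpha)}{r!}
 -\frac{\alpha\Gamma(r+s-\alpha)}{r!\,s!\,2^{r+s-\alpha}}-\chi_{rs} .
\]
Every finite principal submatrix of this matrix, and of $(\chi_{rs})$, is strictly
positive definite.
\end{corollary}

\noindent
The first two terms are Karlin's covariances \cite{Karlin} for an independent sample
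from~$(p_k)$. So every nonzero finite linear combination of the $X_{n,r}$ has a
smaller limiting variance than it has for independent degrees.

We turn to the number of distinct degrees. Let $\varphi$ denote the standard normal
density.

\begin{theorem}\label{distinct}
For all $m\ge1$ and $\delta>-m$, we have $\E D_n=\Gamma(1-\alpha)b+o(\sqrt b)$, and
{\rm(\ref{ratio})} holds, with a limit strictly smaller than $2^\alpha-1$. Moreover,
with $s_n^2:=\var D_n$,
\[
 \sup_{j\in{\mathbb Z}}\,\Bigl|\,s_n\pr[D_n=j]
 -\varphi\Bigl(\frac{j-\E D_n}{s_n}\Bigr)\Bigr|\ \to\ 0 .
\]
\end{theorem}

\pf Take $g=\bone[\,\cdot\ge1]$ in Theorem~\ref{main}, so that
$\bar g(\lambda)=1-e^{-\lambda}$. The two integrals in (\ref{sigma}) equal
$\Gamma(1-\alpha)$ and $(2^\alpha-1)\Gamma(1-\alpha)$. In (\ref{chi}), write the
variables as $tx$ and $t(1-x)$, and use
\[
 \int_0^\infty t^{-\tau}\exp\{-zt^{-\tau}\}\dd t=\alpha\Gamma(1-\alpha)z^{\alpha-1},
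 \qquad z=x^{-\tau}+(1-x)^{-\tau}.
\]
This gives the assertions about the mean and variance.

By (\ref{UU}), it is enough to prove the local limit theorem for the integer valued
variable~$U$. It follows from the central limit theorem, by Fourier inversion, once
we know that
\begin{equation}\label{cf}
 |\E e^{itU}|\le e^{-cbt^2}+\mbox{a negligible term},\qquad |t|\le\pi .
\end{equation}
Group the boxes in $(b,2b]$ into disjoint consecutive pairs, leaving at most one
over. On $\EE_I$, the corresponding $\Lambda_k$ are bounded away from $0$
and~$\infty$. By Le Cam's inequality, the conditional mean number of pairs holding
exactly two balls is at least $2cb$. By the bounded differences inequality, there are
at least $cb$ such pairs, on an overwhelming event. Since
$Q(d,k)\le2^{k+\delta}\theta^{d+\delta}$, we may also assume that all the balls in the
pairs have $d_v(mI)\le b/4$.

Condition on $\F$, on the positions of the balls outside the pairs, and on the pair
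containing each of the remaining balls. These balls then choose between the two
boxes $k,k+1$ of their pair independently, with odds
\[
 \frac{Q(d,k+1)}{Q(d,k)}=\frac{(1-\theta)(k+\delta)}{k+1-d}\ \in\ [1/2,2].
\]
A pair with two balls thus contributes $1$ or $2$ to $U$, each with probability at
least $4/9$, independently of the other pairs. This proves~(\ref{cf}).
\ep

\noindent{\bf Example.} For the Barab\'asi--Albert tree, $a=1$, $\rho=2$ and $R=4$, so
that $\E D_n\sim\Gamma(2/3)(4n)^{1/3}$. The limit in (\ref{ratio}) is
\[
 2^{1/3}-1-2\int_0^1\frac{x^2(1-x)^2}{\{1-3x(1-x)\}^{2/3}}\dd x\ \approx\ 0.1205,
\]
whereas independent degrees would give $2^{1/3}-1\approx0.2599$.

\section{Holes and coincidences}

The dependence that lowers the variance does not affect the extreme positions
considered in~\cite{KR}. Define the first hole, the last $r$-fold degree and the last
run of length $r\ge2$ by
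\begin{gather*}
 H_n:=\min\{k\ge m\colon N_{n,k}=0\},\qquad K_{n,r}:=\max\{k\colon N_{n,k}=r\},\\
 K'_{n,r}:=\max\{k\colon N_{n,k},\ldots,N_{n,k+r-1}\ge1\},
\end{gather*}
with $\max\emptyset=0$. Besides Corollary~\ref{local}, we need a bound that is valid
right up to the maximal degree.

\begin{lemma}\label{ties}
Fix $r\ge2$. For $x\ge1$, the probability that some $r$ vertices of $G_n$ have degrees
that are all at least $x$, and differ by at most $r$, is at most $Cn^rx^{1-r\tau}$.
\end{lemma}

\pf Let $A$ be a set of $r$ vertices with largest element $j\le n/2$. Put
$i:=\max(j,v_1)$, for a large constant~$v_1$. At stage $mi$, the weight outside $A$ is
at least $(\rho-1)m(i-r)$, so Lemma~\ref{compare}\,(b) applies, with $i$ in place
of~$I$. The degree of $j$ at that stage is bounded. Use (\ref{tail}) for vertex~$j$,
and (\ref{column}) for each of the others. With $\vartheta:=(i/n)^{1/\rho}$, the
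probability that $A$ has the stated property is then at most
\[
 C(\vartheta+1/x)^{r-1}e^{-\vartheta x/3}\ \le\ Cx^{1-r}\exp\{-x(j/n)^{1/\rho}/4\}.
\]
There are at most $j^{r-1}$ such sets for each~$j$, and summing over $j$ gives at most
$Cx^{1-r}(nx^{-\rho})^r=Cn^rx^{1-r\tau}$. Finally, by Lemma~\ref{compare}\,(a) with
$(j,2n)$ in place of $(I,n)$, the probability that some vertex $j>n/2$ has degree at
least $x$ is at most $Cn^2e^{-cx}$.
\ep

\begin{theorem}\label{extremes}
Let $m\ge1$ and $\delta>-m$.
\begin{itemize}
\item[\rm(i)] With $c_n:=\log(\alpha b)-(1+\alpha)\log\log b$, we have
\[
 \pr[(b/H_n)^\tau-c_n\le x]\ \to\ \exp\{-e^{-x}\},\qquad x\in{\mathbb R}.
\]
In particular, $H_n/(\tau Rn/\log n)^{1/\tau}\to1$ in probability.
\item[\rm(ii)] For $r\ge2$, $\ell:=(Rn)^{r/(r\tau-1)}$ and $y>0$,
\[
 \pr[K_{n,r}\le y\ell]\to\exp\Bigl\{-\frac{y^{1-r\tau}}{r!\,(r\tau-1)}\Bigr\},\qquad
 \pr[K'_{n,r}\le y\ell]\to\exp\Bigl\{-\frac{y^{1-r\tau}}{r\tau-1}\Bigr\}.
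\]
The moments of $K_{n,r}/\ell$ and $K'_{n,r}/\ell$ of any order in $(0,r\tau-1)$
converge as well.
\end{itemize}
\end{theorem}

\pf For (i), take $\beta=\alpha$. By Lemma~\ref{full}, holes at $k\le k_0$ can be
ignored. For $k>k_0$, we have $\lambda_k=(b/k)^\tau+o(1)$ uniformly. Over those
$k>k_0$ with $(b/k)^\tau>c_n+x$, the largest value of $e^{-\lambda_k}$ tends to zero,
and the sum of these values is
\[
 \{1+o(1)\}\,\alpha b\int_{c_n+x}^\infty e^{-\lambda}\lambda^{-1-\alpha}\dd\lambda+o(1)
 \ \to\ e^{-x}.
\]
By Corollary~\ref{local}, the $j$th factorial moment of the number of holes among
these $k$ tends to $e^{-jx}$. That number thus converges in law to $\Po(e^{-x})$,
which proves~(i).

For (ii), take $\beta=r/(r\tau-1)\in(\alpha,1/\rho)$, and fix $0<y<z$. Uniformly for
$k\in(y\ell,z\ell]$, we have $\lambda_k^r\sim\ell^{-1}(k/\ell)^{-r\tau}$. By
Corollary~\ref{local} and the method of factorial moments, the number of these $k$
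with $N_{n,k}=r$ has a Poisson limit, with mean $\int_y^zx^{-r\tau}\dd x/r!$.

In the same way, the number of these $k$ with $N_{n,k}=\cdots=N_{n,k+r-1}=1$ has a
Poisson limit, with mean $\int_y^zx^{-r\tau}\dd x$. Here overlapping runs do not affect
the factorial moments, because a connected group of two or more of them covers at
least $r+1$ boxes, and so contributes a factor $O(\ell\cdot\ell^{-(r+1)/r})=o(1)$. By
Lemma~\ref{ties}, applied with $r+1$, the probability that some run of length $r$ above
$y\ell$ contains a repeated degree tends to zero.

Lemma~\ref{ties} also shows that $\pr[K_{n,r}>z\ell]$ and $\pr[K'_{n,r}>z\ell]$ are at
most $Cz^{1-r\tau}$, for all $z\ge1$. Letting $z\to\infty$ gives the two limit laws, and
the same bound gives the uniform integrability needed for the moments.
\ep

Since $2\tau-1>3$, part (ii) includes the asymptotic formulas for the mean and the
variance of the position of the last pair of consecutive degrees that were proposed in
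\cite[Eqns.~11 and 17]{KR}.

\end{document}
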